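\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\T{\mathcal{T}}
\def\ep{\epsilon}
\def\ER{Erd\H{o}s--R\'enyi}

\title{Susceptible--Infected Epidemics on Evolving Locally Tree-Like Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the evoSI model an $S-I$ edge transmits the infection at rate $\lambda$, and at rate $\rho$ the susceptible individual rewires it to a random vertex. Durrett and Yao found a quantity $\Delta$ whose sign, when $\Delta\ne0$, decides whether the phase transition is discontinuous on a configuration model with finite fifth moment. We prove such a criterion for every sequence of graphs that converges, together with its mean degree, to a tree. The graphs need not be random, expanding or connected. Percolation on the limiting tree defines a number $\Gamma$, and the transition is discontinuous if $\Gamma>1$ and continuous if $\Gamma<1$. For multitype Galton--Watson limits this amounts to comparing $p_c(1-p_c)\theta'(p_c+)$ with $2/3$, where $\theta$ is the percolation function. For all graphs with the local limit of a configuration model we obtain a necessary and sufficient condition, which covers $\Delta=0$ and requires only a finite mean degree.
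\end{abstract}

\section{Introduction}

Let $G_n$ be a graph on $n$ vertices, each of which is susceptible ($S$) or infected ($I$). At time 0 one uniformly chosen vertex is infected. In the \emph{evoSI} model each $S-I$ edge infects its susceptible end at rate $\lambda$. At rate $\rho$ its infected end is replaced by a vertex chosen uniformly from all $n$ vertices. Nobody recovers. We fix $\rho>0$, vary $\lambda$, and write
$$\tau=\frac{\lambda}{\lambda+\rho}.$$
The \emph{final size} $I_\infty$ is the number of vertices that are ever infected. The \emph{critical value} $\lambda_c$ is the infimum of the rates at which $I_\infty$ is of order $n$ with probability bounded away from 0. As in \cite{DY}, the phase transition is called \emph{discontinuous} if there is an $\ep_0>0$ such that
\begin{equation}\label{disc}
\lim_{\eta\to0}\liminf_{n\to\infty}\P(I_\infty>\ep_0n\mid I_\infty>\eta n)=1\quad\text{for all $\lambda>\lambda_c$ close enough to $\lambda_c$}.
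\end{equation}
It is called \emph{continuous} if for every $\ep>0$
\begin{equation}\label{cont}
\lim_{n\to\infty}\P(I_\infty>\ep n)=0\quad\text{for all $\lambda>\lambda_c$ close enough to $\lambda_c$}.
\end{equation}

The papers reviewed below decide between these alternatives for \ER\ graphs and for the configuration model, by generating the graph while the epidemic runs. Here we assume only that $G_n$ looks locally like a tree. We define a number $\Gamma$ from that tree, see \eqref{Gamma}, and show the following.
\begin{itemize}
\item If $\Gamma>1$, the transition is discontinuous.
\item If $\Gamma<1$, the transition is continuous.
\end{itemize}
Sections \ref{s:BB}--\ref{s:chen} describe earlier work, Section \ref{s:main} states the results, and Section \ref{s:sketch} outlines the proof.

\subsection{Jiang et al. \cite{J} and Ball and Britton \cite{BB}}\label{s:BB}

Jiang, Kassem, York, Junge and Durrett \cite{J} studied the model with recoveries on \ER\ graphs. They computed its critical value and observed a discontinuous transition in simulations. Ball and Britton \cite{BB} proved that such transitions occur. For evoSI on the \ER\ graph with mean degree $\mu$ they found the limiting final size, and showed that the transition is discontinuous exactly when $\mu>3/2$.

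\subsection{Durrett and Yao \cite{DY}}

Consider the configuration model with i.i.d.\ degrees distributed as $D$. Let $\mu_k=\E[D(D-1)\cdots(D-k+1)]$ and
$$\Delta=-\frac{\mu_3}{\mu_1}+3(\mu_2-\mu_1).$$
The main theorem of \cite{DY} assumes $\E D^5<\infty$. It states that \eqref{disc} holds if $\Delta>0$ and that \eqref{cont} holds if $\Delta<0$. The proof places evoSI between two processes built from half-edges, and shows that their difference is of lower order near the critical point.

\subsection{Chen et al. \cite{CHY,CHMY}}\label{s:chen}

Chen, Y.~Hou and Yao \cite{CHY} obtained a necessary and sufficient condition for discontinuity in the model with recoveries on \ER\ graphs. Chen, H.~Hou, Ma and Yao \cite{CHMY} studied evoSI at $\lambda=\lambda_c$ on configuration models with an exponential moment. There the probability of a large outbreak is of order $n^{-1/3}$ if $\Delta>0$, and is $o(n^{-1/3})$ if $\Delta<0$.

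\subsection{Statement of our main results}\label{s:main}

The graphs $G_n$ may be deterministic or random, and may have loops and multiple edges. Our standing assumption is the following.

\medskip\noindent
\textbf{(LT)} There is a random rooted tree $(\T,o)$ with $m=\E\deg(o)<\infty$ such that the mean degree of $G_n$ tends to $m$ in probability, and $G_n$ converges locally in probability to $(\T,o)$. The latter means that for each $R$ and each rooted graph $H$, the fraction of vertices whose $R$-ball is isomorphic to $H$ tends in probability to the corresponding probability for $(\T,o)$.

\medskip
Open each edge of $\T$ with probability $p$. Let $\theta(p)$ be the probability that $o$ lies in an infinite open cluster, and let $p_c=\inf\{p:\theta(p)>0\}$. We assume $p_c<1$. For $h>0$, also make each vertex a \emph{seed} with probability $1-e^{-h}$. A vertex is \emph{wet} if an open path joins it to a seed. An edge $e$, open or not, is \emph{two-sided} if both of its endpoints are wet in $\T\setminus\{e\}$. Put
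$$\theta(p,h)=\P(o\text{ is wet}),\qquad \Psi(p,h)=\tfrac12\,\E\,\#\{\text{two-sided edges at }o\}.$$

Before discussing the nature of the transition we need to locate it.

\begin{prop}\label{p:crit}
Assume (LT) and let $q=\theta(\tau)$. If $q=0$ then $I_\infty/n\to0$ in probability. If $q>0$ then $\P(I_\infty>\eta n)\to q$ for $0<\eta<q/4$. Thus $\lambda_c=\rho p_c/(1-p_c)$.
\end{prop}

For $\lambda>\lambda_c$ we call $O_n=\{I_\infty>qn/5\}$ a \emph{large outbreak}. By the proposition, the limit in \eqref{disc} equals 1 exactly when $\P(I_\infty>\ep_0n\mid O_n)\to1$. Let $\zeta(p)=(p-p_c)/(p(1-p_c))$ and, with $\inf\emptyset=\infty$,
\begin{equation}\label{Gamma}
\Gamma=\lim_{\ep\downarrow0}\ \inf\left\{\frac{p_c(1-p_c)\Psi(p,h)}{h}:\ p_c<p<p_c+\ep,\ \ 0<h<\ep,\ \ \theta(p,h)<\zeta(p)\right\}.
\end{equation}

\begin{theorem}\label{t:main}
Assume (LT). The phase transition of evoSI on $G_n$ is discontinuous if $\Gamma>1$ and continuous if $\Gamma<1$.
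\end{theorem}

For instance, the transition is continuous whenever $p_c=0$, and it is discontinuous whenever $\theta(p)\ge\zeta(p)$ just above $p_c$. For static graphs the local limit does not even decide whether percolation has a giant component. One needs expansion or another global condition; see \cite{ABS,H1}. No such condition appears here.

The number $\Gamma$ can be computed for the usual sparse random graphs. Say that $\T$ has \emph{finite type} if $\E\deg(o)^3<\infty$ and its directed edges can be given types in a finite set with the following properties.
\begin{itemize}
\item The typed tree is unimodular \cite{AL}, and the type $i$ of an edge determines the type $\bar\imath$ of its reversal.
\item Given the types of the edges leaving $o$, the edges directed away from $o$ reproduce as a multitype Galton--Watson process with an irreducible mean matrix.
\end{itemize}

\begin{theorem}\label{t:type}
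Assume (LT) with $\T$ of finite type. Then $\sigma=p_c(1-p_c)\theta'(p_c+)$ exists, and
$$\Gamma=\frac{\sigma}{2(1-\sigma)}\ \text{ if }\sigma<1,\qquad\Gamma=\infty\ \text{ if }\sigma\ge1.$$
Hence the transition is discontinuous if $\sigma>2/3$ and continuous if $\sigma<2/3$.
\end{theorem}

For the limit of the configuration model we also settle the boundary case. Let $D$ have generating function $g$ and mean $m=\mu_1<\infty$, with $\mu_1<\mu_2\le\infty$. Let $\T_D$ be the Galton--Watson tree in which the offspring generating function is $g$ at the root and $\hat g=g'/m$ elsewhere. It has $p_c=\mu_1/\mu_2$. Following \cite{DY}, put $\alpha=\rho m/\lambda$ and $\alpha_c=\mu_2-\mu_1$. Define
\begin{equation}\label{F}
F_\alpha(b)=1-b-\frac1m\,e^{-\alpha b^2/2}\bigl(g'(1-b)+\alpha b\,g(1-b)\bigr).
\end{equation}
This has the same sign as $f(1-b)$, where $f$ is the function used for the upper bound in \cite{DY}. For $k\ge2$ with $\mu_k<\infty$, let
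$$\Delta_k=\lim_{b\downarrow0}F_{\alpha_c}^{(k)}(b).$$
This limit is determined by $\mu_1,\dots,\mu_{k+1}$, and it equals $(-1)^{k+1}\infty$ if $\mu_{k+1}=\infty$. Expanding \eqref{F} gives
$$\Delta_2=\Delta,\qquad \Delta_3=\frac{\mu_4-3(\mu_2^2-\mu_1^2)}{\mu_1}.$$

\begin{theorem}\label{t:GW}
Let $G_n$ be any graphs that satisfy (LT) with $\T=\T_D$.
\begin{itemize}
\item[(i)] If $\mu_2=\infty$, the transition is continuous.
\item[(ii)] If $\mu_2<\infty$, the sequence $\Delta_2,\Delta_3,\dots$ has a first nonzero term. The transition is discontinuous if that term is positive and continuous if it is negative.
\item[(iii)] Suppose $-\infty<\Delta<0$ and let $\ep>0$. For all $\alpha<\alpha_c$ close enough to $\alpha_c$,
$$\P\left(\left|\frac{I_\infty}{n}-\frac{2(\alpha_c-\alpha)}{|\Delta|}\right|>\ep(\alpha_c-\alpha)\ \Big|\ O_n\right)\to0.$$
\end{itemize}
\end{theorem}

The local limits used in the following examples can be found in \cite[Chapters 2--4]{H2}.

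\begin{example}
\textbf{Regular graphs of large girth.} Here $\Delta=(d-2)(2d+1)$. So on every sequence of $d$-regular graphs with $d\ge3$ and girth tending to infinity, there is a discontinuous transition at $\lambda_c=\rho/(d-2)$. This is true even if all components of $G_n$ have size $o(n)$.
\end{example}

\begin{example}\label{ex:SBM}
\textbf{Stochastic block models.} Suppose the matrix of mean degrees between blocks is irreducible, with Perron root $\kappa>1$. Let $\psi$ be its right Perron vector evaluated at the block of a random vertex. Then $\sigma=2(1-1/\kappa)\,\E\psi\,\E\psi^2/\E\psi^3$; see Section \ref{s:type}. The transition is discontinuous if
$$3(1-1/\kappa)\,\E\psi\,\E\psi^2>\E\psi^3,$$
and continuous if the reverse strict inequality holds. With one block the condition is $\kappa>3/2$, as in \cite{BB}.
\end{example}

\begin{example}
\textbf{Boundary cases.} Two of the examples in \cite{DY} have a parameter value with $\Delta=0$, and they go opposite ways. Geometric$(1/2)$ degrees have $\Delta_3=6$, so the transition is discontinuous. Poisson$(3/2)$ degrees have $\Delta_3=-9/4$, so it is continuous.
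\end{example}

\begin{remark}
We do not decide the case $\Gamma=1$ for trees other than $\T_D$. Nor do we treat recoveries, local limits with cycles, or the limit of $I_\infty/n$ at a fixed $\lambda$.
\end{remark}

\subsection{Sketch of Proof of Theorem \ref{t:main}}\label{s:sketch}

We identify the target of a rewiring by its rank in the order of infection. If a fraction $z$ is eventually infected, the final infected set then turns out to be exactly the wet set of a percolation on the \emph{original} graph. The edge parameter is
\begin{equation}\label{pi}
\pi(z)=\frac{\tau}{1-(1-\tau)z}=\frac1{1+r(1-z)},\qquad r=\rho/\lambda,
\end{equation}
and the seeds, of some intensity $h$, come from infections that cross rewired edges. Counting these infections gives
\begin{equation}\label{heur}
z=\theta(\pi(z),h),\qquad \pi'(z)\Psi(\pi(z),h)-2\omega\le h\le\pi'(z)\Psi(\pi(z),h).
\end{equation}
Here $\omega n$ is the number of edges that become $I-I$ without transmitting.

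The main step is to show that $\omega=o(\Psi)$ near the critical point, on any tree. An edge is lost in this way only if two of its ends are infected at nearly the same time. A mass transport argument shows that the infection usually reaches both endpoints along long unbranched paths, and the passage times of these paths make a coincidence unlikely. Once $\omega$ is dropped, \eqref{heur} leads to \eqref{Gamma}.

Several ideas are borrowed. That the effect of $I-I$ edges is of lower order near $\lambda_c$ is the idea behind the lower bound in \cite{DY}. Leaving the targets of rewirings unrevealed is taken from \cite{BB}. Our vertex thresholds are in the spirit of Sellke \cite{S}, and the seeds are the ghost field of percolation theory \cite{AB}. The recursion in Section \ref{s:refined} is a form of message passing \cite{KN}.

\section{Proof of Proposition \ref{p:crit}}

\subsection{Construction of evoSI}

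Loops of $G_n$ never matter and there are $o(n)$ of them, so we delete them. Choose the unit of time so that $\lambda+\rho=1$. Independently, give each vertex $v$ a mean one exponential mark $Q_v$, and give each edge $e$ the following marks:
\begin{itemize}
\item an integer $K_e$ with $\P(K_e=k)=\tau(1-\tau)^k$, $k\ge0$;
\item \emph{labels} $V_{e,1},\dots,V_{e,K_e}$, uniform on $(0,1)$;
\item mean one exponentials $W_{e,0},\dots,W_{e,K_e}$, whose sum we call $W_e$.
\end{itemize}
All labels of $e$ are at most $z$ with probability $\E z^{K_e}=\pi(z)$. Exactly one label exceeds $z$ with probability $(1-z)\pi'(z)$. Note that $\pi'=r\pi^2$, and that $\pi'\le1$ on $[0,1/2]$.

Let $z_n(t)$ be the fraction of vertices infected at time $t$. A label $V$ is \emph{infected} at time $t$ if $V\le z_n(t)$. Each edge has two \emph{ends}, which initially are its endpoints. It is \emph{active} when exactly one end is infected. At time 0 we infect the vertex with the smallest $Q_v$. An edge that has been rewired $j$ times \emph{rings} after being active for a further time $W_{e,j}$, with the following effect.
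\begin{itemize}
\item If $j<K_e$, the edge is rewired: its infected end is replaced by the label $V_{e,j+1}$.
\item If $j=K_e$, the edge transmits. If its uninfected end is a vertex, that vertex is infected. If it is a label, we infect the susceptible vertex with the smallest $Q_v$, and say that the edge makes a \emph{leap} to that label.
\end{itemize}
An edge is \emph{wasted} if both of its ends become infected before it has transmitted. Edges that have transmitted or been wasted play no further role. We use the following notation.
\begin{itemize}
\item $n\omega_n(t)$ is the number of edges wasted by time $t$.
\item $h_n(t)$ is the largest $Q_v$ among the initial vertex and the vertices infected by leaps up to time $t$. Every vertex with $Q_v\le h_n(t)$ is infected at time $t$.
\item $J_n(t)$ is the number of edges that have leapt by time $t$ to a label larger than $z_n(t)$.
\end{itemize}

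\begin{lemma}\label{l:law}
The set of infected vertices evolves as in evoSI.
\end{lemma}

\begin{proof}
In either process, keep a \emph{record} of the infected vertices, of the times and outcomes of the rings of each edge, and of which moved ends of the remaining edges are infected.

In evoSI, given the record so far, the susceptible moved ends sit at independent uniform susceptible vertices. This property is preserved at every event, because the rate at which an edge rings does not depend on these positions. In the construction, given the record so far, the uninfected labels in use are independent and uniform on $(z_n(t),1)$. Also the variables $Q_v-h_n(t)$ of the susceptible vertices are independent mean one exponentials.

Suppose $S$ vertices are susceptible. In both processes each active edge rings at rate 1, and transmits with probability $\tau$. A newly moved end is infected with probability $1-S/n$. Transmission to a moved end infects a uniform susceptible vertex. At each infection, every other susceptible moved end becomes infected independently with probability $1/S$. So the two records have the same law.
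\end{proof}

\begin{lemma}\label{l:h}
Fix $c<1$. Uniformly over times $t$ with $z_n(t)\le c$, the jumps of $h_n$ tend to 0 in probability, and so does
$$(1-z_n(t))h_n(t)-J_n(t)/n.$$
\end{lemma}

\begin{proof}
Condition on the whole record, and let $S_i$ be the number of susceptibles just before the $i$th leap. Neither the increment of $h_n$ at a leap nor the value of the target label affects the later record. Hence the increments are independent exponentials with means $1/S_i$, and the target labels are independent and uniform on $(1-S_i/n,1)$.

It follows that $h_n(t)-h_n(0)$ and $J_n(t)/(n(1-z_n(t)))$ both have conditional mean $\sum 1/S_i$, summed over the leaps up to time $t$. We have $S_i\ge(1-c)n$ and $\E h_n(0)=1/n$. Apply Kolmogorov's inequality to $h_n$, and Hoeffding's inequality to $J_n$ at each of the at most $n$ infection times.
\end{proof}

Let $t_v$ be the time at which $v$ is infected. Put $t(V)=\inf\{t:z_n(t)\ge V\}$ for a label, and $t(Q_v)=\inf\{t:h_n(t)\ge Q_v\}$. For an edge $e$ define $\phi_e(s)=s_{K_e}$, where
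\begin{equation}\label{phi}
s_0=s+W_{e,0},\qquad s_j=\max\{s_{j-1},t(V_{e,j})\}+W_{e,j}.
\end{equation}
If $e=xy$, then $\phi_e(t_x)$ is the time at which $e$ transmits to $y$, provided that $y$ stays susceptible until then. Therefore
\begin{equation}\label{fpp}
t_y=\min\Bigl\{t(Q_y),\ \min_{e=xy}\phi_e(t_x)\Bigr\},
\end{equation}
and the minimum is attained by the actual cause of the infection of $y$.

Call $e$ \emph{$z$-open} if all its labels are at most $z$, and call $v$ an \emph{$h$-seed} if $Q_v\le h$. This is the percolation of Section \ref{s:main} with parameters $(\pi(z),h)$. We will use two consequences of \eqref{fpp}.
\begin{itemize}
\item[(P1)] A vertex infected by time $t$ has an \emph{infection path}, found by tracing causes backwards. This is a self-avoiding $z_n(t)$-open path to an $h_n(t)$-seed, and all of its edges have transmitted.
\item[(P2)] A vertex joined to an $h_n(t)$-seed by a $z_n(t)$-open path $\gamma$ is infected by time $t+\sum_{e\in\gamma}W_e$.
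\end{itemize}

\subsection{Large clusters have many internal edges}

In the rest of this section a \emph{cluster} is a component of the graph formed by the edges with $K_e=0$. Once a cluster contains an infected vertex, all of it is eventually infected.

Given an integer $d$, call an edge \emph{good} if $K_e=1$, $V_{e,1}>1/2$, and its endpoints lie in the same cluster and have degree at most $d$ in $G_n$. Call a cluster $C$ \emph{poor} if $|C|\ge d$ and it has fewer than $|C|/d$ good edges.

\begin{lemma}\label{l:poor}
For each $\ep>0$ there is a $d$ such that, for large $n$, the expected fraction of vertices in poor clusters is less than $\ep$.
\end{lemma}

\begin{proof}
Suppose not. Then we can let $d,n\to\infty$ together so that this fraction stays at least $\ep$. Find the clusters by growing spanning trees, testing whether $K_e=0$ only when $e$ joins the current tree to a vertex not yet reached. Call an untested edge \emph{spare} if its endpoints are in the same cluster and have degree at most $d$. Given the exploration, spare edges are good independently with probability $\tau(1-\tau)/2$.

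Let $A$ be the union of the clusters $C$ with $|C|\ge d$ and fewer than $|C|/\sqrt d$ spare edges. By Chebyshev's inequality any other cluster is poor with uniformly small conditional probability. So $\E|A|\ge\ep n/2$ eventually. By (LT), $o(n)$ edges touch a vertex of degree more than $d$. Hence $A$ spans at most $|A|+o(n)$ edges with $K_e=0$, in probability.

Take the cluster of a uniform vertex conditioned to lie in $A$, and pass to a subsequential local limit. The limit is unimodular and infinite. By Fatou's lemma its root has mean degree at most 2. Its law is at most $2/\ep$ times that of the cluster of $o$ in $\tau$-percolation on $\T$. By \cite[Theorems 6.1 and 6.2]{AL}, an infinite unimodular graph with mean degree at most 2 is a tree with one or two ends. So with positive probability there are exactly $k$ open rays from $o$ in $\T$, for some $k\in\{1,2\}$.

This is impossible for $\tau<1$. The fact is known \cite[Chapter 5]{LP}, and here is a short proof. Let $N_j$ count the edges between levels $j$ and $j+1$ that lie on open rays from $o$. Let $\mathcal F_j$ be generated by $\T$ and the states of the edges up to level $j$. Given $\mathcal F_j$, the variable $N_j$ is a sum of independent indicators with means $q_i\le\tau$. So $a=\P(N_j=k\mid\mathcal F_j)$ satisfies
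$$2a-1\le\bigl|\E[(-1)^{N_j}\mid\mathcal F_j]\bigr|=\prod_i|1-2q_i|\le e^{-2\sum_i q_i(1-q_i)}\le e^{-2(1-\tau)a}.$$
Thus $a$ is bounded away from 1. By L\'evy's 0--1 law, the event $\{N_j=k\text{ for all }j\ge j_0\}$ has probability 0 for each $j_0$.
\end{proof}

\subsection{The probability of a large outbreak}

\begin{lemma}\label{l:start}
Suppose $q>0$. For each $\ep>0$ there is an $\eta>0$ such that the following holds with probability at least $q-4\ep-o(1)$. Either $z_n(\infty)>1/2$, or else $z_n(\infty)\ge q/4$ and $h_n(\infty)\ge\eta$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:poor} with $\ep q/3$ to choose $d$. Let $N\ge d$ be large, and call a cluster \emph{rich} if it has at least $N$ vertices and is not poor. By (LT), the fraction of vertices in clusters of size at least $N$ converges in probability to a limit that is at least $q$. So with probability at least $q-2\ep-o(1)$, the rich clusters cover $qn/2$ vertices and one of them contains the initial vertex. We work on this event.

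List the vertices as $v_0,v_1,\dots$ in increasing order of $Q_v$. Let $B_j$ be the union of the rich clusters that meet $\{v_0,\dots,v_j\}$. While $|B_j|<qn/4$, the vertex $v_{j+1}$ lies in a new rich cluster with conditional probability at least $q/4$. By the strong law there is a $c_1=c_1(q,\ep)>0$ such that, outside an event of probability $\ep$,
\begin{equation}\label{Bj}
|B_j|\ge\min\{c_1N(j+1),\ qn/4\}\quad\text{for all }j.
\end{equation}

Next condition on $G_n$ and on all the $K$'s and $V$'s, but not on the $Q$'s and $W$'s. We may assume that $G_n$ has at most $(m+1)n/2$ edges. While $z_n\le1/2$, a susceptible vertex of original degree at most $d$ is then infected at rate at most $d+m+1$.

Consider the active good edges that have not yet rung. Call it a \emph{success} when one of them rings, and a \emph{failure} when an infection wastes some of them. A failure wastes at most $d$ of them. Each successive event is a success with conditional probability at least $1/(d+m+2)$. So there are $c_2>0$ and $k_0$, not depending on $N$, with the following property outside an event of probability $\ep$. If $k\ge k_0$ events occur while $z_n\le1/2$, then at least $c_2k$ of them are successes.

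Suppose that $z_n(\infty)\le1/2$, and let $J$ be the total number of leaps. After a success, the edge joins a label that is never infected to a vertex that is eventually infected. Since $K_e=1$, it later makes a leap. The vertices $v_0,\dots,v_J$ are eventually infected, and hence so is all of $B_J$. This set has at least $|B_J|/d$ good edges, which produce at least $|B_J|/d^2$ events. If $N\ge k_0d^2$ we obtain
$$J\ge c_2|B_J|/d^2.$$
Take $N>d^2/(c_1c_2)$ as well. Then $|B_J|\ge c_1N(J+1)$ is impossible, so \eqref{Bj} gives $|B_J|\ge qn/4$. It follows that $J\ge c_2qn/(4d^2)$. Since $h_n(\infty)\ge Q_{v_J}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:crit}]
Fix $k$. With probability tending to 1, the $k$-ball around the initial vertex is a tree and all its labels exceed $k/n$. If the initial cluster has fewer than $k$ vertices, each edge leaving it is then rewired once and never becomes active again. So $\limsup_n\P(I_\infty\ge k)$ is at most the probability that the $\tau$-cluster of $o$ has at least $k$ vertices. This decreases to $q$ as $k\to\infty$. Lemma \ref{l:start} gives the matching lower bound.
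\end{proof}

\section{Upper bound on evoSI}

\subsection{Typical sequences}

The paths $z_n(\cdot)$ and $h_n(\cdot)$ are random and depend on the marks. We deal with this by arguing along sequences of outcomes. For fixed $\lambda$ we use only countably many statements of convergence in probability:
\begin{itemize}
\item convergence of the mean degree, and local convergence of the marked graph to $\T$ with independent marks (this follows from (LT) by a second moment computation);
\item Lemma \ref{l:h}, for rational $c$;
\item Lemma \ref{l:orth} below, for all $L$ and rational $z',h'$.
\end{itemize}
A sequence of outcomes, one for each $n$ in an infinite set, is \emph{typical} if all these convergences hold along it. If $\limsup_n\P(A_n)>0$, a diagonal argument gives a typical sequence of outcomes lying in the events $A_n$. We pass to further subsequences freely. The \emph{density} of a set of vertices or edges is the limit of its size divided by $n$.

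A given set of $R$ vertices contains no seed with probability $e^{-hR}$. So for $h>0$, whether a vertex is wet is decided within distance $R$, except on a local event of probability at most $e^{-hR}$. This has two consequences. First, $\theta(p,h)$ and $\Psi(p,h)$ are continuous for $h>0$. Second, suppose that parameters $(z_n,h_n)$ converge to $(z,h)$, with $h>0$, along a typical sequence. Then the wet vertices have density $\theta(\pi(z),h)$ and the two-sided edges have density $\Psi(\pi(z),h)$. In the same way, the density of any set defined by such connections and by nearby marks can be computed on $\T$. On $\T$, whether $e$ is two-sided is independent of the marks of $e$.

\subsection{Barriers}

\begin{lemma}\label{l:upper}
Suppose that $(z_n(t_n),h_n(t_n))\to(z,h)$ along a typical sequence, with $z<1$. If $h'\ge h$ and $h'>0$, then
$$z\le\theta(\pi(z),h'),\qquad h\le\pi'(z)\Psi(\pi(z),h').$$
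\end{lemma}

\begin{proof}
The first inequality follows from (P1). For an edge counted by $J_n(t_n)$, both endpoints and all labels but one are infected at time $t_n$. The remaining label exceeds $z_n(t_n)$, so the edge is closed, and by (P1) it is two-sided. Two-sided edges with exactly one uninfected label have density at most $(1-z)\pi'(z)\Psi(\pi(z),h')$. Now use Lemma \ref{l:h}.
\end{proof}

Call $(z_0,h_0)\in(0,1)\times(0,\infty)$ a \emph{barrier} if
\begin{equation}\label{barrier}
\theta(\pi(z_0),h_0)<z_0\quad\text{and}\quad\pi'(z_0)\Psi(\pi(z_0),h_0)<h_0.
\end{equation}

\begin{lemma}\label{l:barrier}
If $(z_0,h_0)$ is a barrier, then $\P(I_\infty\ge z_0n)\to0$.
\end{lemma}

\begin{proof}
Otherwise there is a typical sequence with $z_n(\infty)\ge z_0$. Let $t_n$ be the first time that $z_n\ge z_0$ or $h_n\ge h_0$. By Lemma \ref{l:h}, a limit point $(z,h)$ of $(z_n(t_n),h_n(t_n))$ has $z\le z_0$ and $h\le h_0$, with equality in at least one. The functions $\pi,\pi',\theta,\Psi$ are nondecreasing. So Lemma \ref{l:upper} with $h'=h_0$ contradicts \eqref{barrier}.
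\end{proof}

\subsection{Proof of Theorem \ref{t:main} when $\Gamma<1$}

Suppose first that $p_c>0$. Choose $(p,h)$ in the set in \eqref{Gamma}, very close to $(p_c,0)$, with $p_c(1-p_c)\Psi(p,h)/h\le(1+\Gamma)/2$. Put $z_0=\zeta(p)$, which is as small as we like. When $\tau=p_c$ we have $\pi(z_0)=p$ and $\pi'(z_0)=p_c(1-p_c)(p/p_c)^2$. So $(z_0,h)$ is a barrier. By continuity it remains one for $\tau$ slightly above $p_c$, and Lemma \ref{l:barrier} gives \eqref{cont}.

If $p_c=0$, take any $z_0\in(0,1)$ and $0<h_0<z_0$. As $\tau\to0$, both $\pi(z_0)$ and $\pi'(z_0)$ tend to 0, while $\theta(0,h_0)=1-e^{-h_0}<z_0$. So $(z_0,h_0)$ is a barrier for small $\tau$. \qed

\section{Lower bound on evoSI}

\subsection{Resting points}

From now on $\lambda>\lambda_c$. A \emph{resting point} is a limit $(z,h,\omega)$ of $(z_n,h_n,\omega_n)(t_n)$ along a typical sequence such that $z\le1/2$, $h>0$, and
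$$(z_n,h_n)(t_n-M_n)\to(z,h)\quad\text{for some }M_n\to\infty.$$

\begin{lemma}\label{l:exists}
Let $\ep\le1/2$, and suppose that $\P(I_\infty\le\ep n\mid O_n)$ does not tend to 0. Then there is a typical sequence with $z_n(\infty)\le\ep$ and $\inf_nh_n(\infty)>0$. In particular there is a resting point with $z\le\ep$.
\end{lemma}

\begin{proof}
The event in Lemma \ref{l:start} is contained in $O_n$, and $\P(O_n)\to q$. This gives the first claim. The values $h_n(\infty)$ are bounded, because all $h_n(\infty)$-seeds are infected. For the second claim take $t_n$ long after the last ring.
\end{proof}

\begin{lemma}\label{l:rest}
Every resting point satisfies \eqref{heur}.
\end{lemma}

\begin{proof}
The upper bounds on $z$ and $h$ are Lemma \ref{l:upper}. Applying (P2) at time $t_n-M_n$ gives $z\ge\theta(\pi(z),h)$.

Now consider the edges $e$ with the following three properties.
\begin{itemize}
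\item For the parameters of time $t_n-M_n$, each endpoint is joined to a seed by an open path that avoids $e$ and has $\sum W_{e'}\le M_n/2$.
\item One label exceeds $z_n(t_n)$, and the others are at most $z_n(t_n-M_n)$.
\item $W_e\le M_n/2$.
\end{itemize}
These edges have density $(1-z)\pi'(z)\Psi(\pi(z),h)$. After time $t_n-M_n/2$ such an edge cannot have two uninfected ends. So by time $t_n$ it has been wasted or has transmitted. If it has transmitted, then all its labels have been attached, and the uninfected one was never replaced. The transmission was therefore a leap counted by $J_n(t_n)$. Lemma \ref{l:h} now gives $(1-z)h\ge(1-z)\pi'(z)\Psi(\pi(z),h)-\omega$, and $1-z\ge1/2$.
\end{proof}

\subsection{Few edges are wasted}

\begin{prop}\label{p:waste}
There is an absolute constant $C$ such that every resting point satisfies
$$\omega\le\frac C\tau\,(z+\tau-p_c)^{1/3}\,\Psi(\pi(z),h).$$
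\end{prop}

The proof needs a geometric lemma and a lemma about timing. Fix an integer $L\ge1$ and parameters $(z,h)$. A two-sided edge $e=xy$ is \emph{regular at $x$} if there is a path $x=x_0,\dots,x_L$ of edges with $K=0$ such that every self-avoiding open path from $x$ to a seed that avoids $e$ begins with $x_0,\dots,x_L$. The edge is \emph{regular} if it is regular at both endpoints.

\begin{lemma}\label{l:geom}
Let $h>0$, $p=\pi(z)$, $\theta=\theta(p,h)$ and $\Psi=\Psi(p,h)$. The density of two-sided edges that are not regular is at most
$$\frac Lp\bigl(10(p-p_c)\Psi+5h\theta\bigr).$$
\end{lemma}

\begin{proof}
We work on the marked tree $\T$. It is unimodular, being a local limit of finite graphs, so the mass transport principle applies \cite{AL}. Let the \emph{backbone} be the forest of open two-sided edges, and let $X$ be the degree of $o$ in it. Then $\E X=2p\Psi$.

A backbone vertex that is not a seed has backbone degree at least 2. A backbone vertex that is a seed is joined to another seed. Hence
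$$\P(X=1)\le\P(X\ge1,\ o\text{ is a seed})\le h\theta.$$

Let $p'<p_c$, and keep each open edge with probability $p'/p$. The kept edges form a $p'$-percolation, so their components are finite trees. A finite tree has fewer edges than vertices. Applying mass transport to the kept part of the backbone gives $p'\Psi\le\P(X\ge1)$. Thus $p_c\Psi\le\P(X\ge1)$, and
$$\E[X;X\ge3]\le3\E(X-2)^+=3\bigl(\E X-2\P(X\ge1)+\P(X=1)\bigr)\le6(p-p_c)\Psi+3h\theta.$$

Call a backbone vertex \emph{special} if it has backbone degree at least 3, or is a seed, or touches a backbone edge with $K\ge1$. Backbone edges with $K\ge1$ have density $(p-\tau)\Psi\le(p-p_c)\Psi$. So
$$\E[X;\ o\text{ special}]\le\E[X;X\ge3]+2h\theta+4(p-p_c)\Psi\le10(p-p_c)\Psi+5h\theta.$$

Let $e=xy$ be a backbone edge. Every self-avoiding open path from $x$ to a seed that avoids $e$ lies in the backbone. Walk along the backbone from $x$, away from $e$. If none of the first $L$ vertices is special, then the walk is forced and $e$ is regular at $x$.

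Let each irregular backbone edge send unit mass to the first special vertex in a direction in which regularity fails. A special vertex receives at most $L$ times its backbone degree. So irregular backbone edges have density at most $L\,\E[X;o\text{ special}]$. Finally, regularity of $e$ is independent of the marks of $e$, which accounts for the factor $1/p$.
\end{proof}

We turn to timing. Suppose that the $L$-neighborhood of $e=xy$ in $G_n$ is a tree. Let $C_x$ be the set of vertices joined to $x$ by a path that avoids $e$ and consists of at most $L$ edges, all with $K=0$. Let $s_x$ be the first time that a vertex of $C_x$ is infected. Let $a_x$ be $s_x$ plus the sum of the $W$'s along the path from that vertex to $x$. Define $C_y,s_y,a_y$ likewise.

The directed edge $(x,y)$ is \emph{armed} if $s_x<s_y<\infty$ and the first infected vertices of $C_x$ and $C_y$ are at distance $L$ from $x$ and $y$ respectively. It is a \emph{tie} if it is armed and $|a_x-a_y|\le W_{e,0}$.

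Let $\mathcal G_{xy}$ be generated by $G_n$ and all marks except the $W$'s of the edges inside $C_y$. These edges are inactive before $s_y$. So the process up to and including time $s_y$ is $\mathcal G_{xy}$-measurable. If $(x,y)$ is armed, then given $\mathcal G_{xy}$ the variable $a_y-s_y$ has the Gamma$(L,1)$ law, whose density is at most $L^{-1/2}$. Hence
\begin{equation}\label{tie}
\P(\text{tie}\mid\mathcal G_{xy})\le1_{\{\text{armed}\}}\min\{1,\,2W_{e,0}L^{-1/2}\}.
\end{equation}

\begin{lemma}\label{l:orth}
Fix $L,z',h'$, and put
$$Y_{xy}=1_{\{z_n(s_y)\le z',\ h_n(s_y)\le h'\}}\bigl(1_{\{\text{tie}\}}-\P(\text{tie}\mid\mathcal G_{xy})\bigr).$$
Then $n^{-1}\sum_{(x,y)}Y_{xy}\to0$ in probability.
\end{lemma}

\begin{proof}
We have $\E(Y_{xy}\mid\mathcal G_{xy})=0$. Also $Y_{xy}$ is a function of the process up to time $s_y$ and of the marks in the $L$-neighborhood of $xy$. Suppose that $xy$ and $x'y'$ have disjoint $L$-neighborhoods. Then $Y_{xy}1_{\{s_y<s_{y'}\}}$ is $\mathcal G_{x'y'}$-measurable, and likewise with the roles exchanged. The times $s_y$ and $s_{y'}$ differ whenever they are finite. So $\E(Y_{xy}Y_{x'y'}\mid G_n)=0$. By (LT) the number of remaining pairs is $o(n^2)$ in probability, and Chebyshev's inequality finishes the proof.
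\end{proof}

\begin{proof}[Proof of Proposition \ref{p:waste}]
We use the percolation parameters of time $t_n$, and write $p=\pi(z)$ and $\Psi=\Psi(p,h)$. Let $e=xy$ be wasted by time $t_n$. Then $x$ and $y$ are infected and their infection paths avoid $e$. So $e$ is two-sided. We may assume that its $L$-neighborhood is a tree. There are three cases.

\medskip\noindent
\textbf{Case 1: $e$ was rewired.} Then $V_{e,1}\le z_n(t_n)$. Such edges have density at most $z\Psi$.

\medskip\noindent
\textbf{Case 2: $e$ is not regular.} By Lemma \ref{l:rest} we have $\theta(p,h)=z$ and $h\le\Psi$. So by Lemma \ref{l:geom} such edges have density at most $(L/\tau)(10(p-p_c)+5z)\Psi$.

\medskip\noindent
\textbf{Case 3: $e$ is regular and was never rewired.} Let $x^*$ be the first infected vertex of $C_x$. Its infection path meets $C_x$ only at $x^*$. Preceding it by the path in $C_x$ from $x$ to $x^*$ gives a self-avoiding open path from $x$ to a seed that avoids $e$. By regularity this path begins with $x_0,\dots,x_L$, so $x^*=x_L$. The infection path of $x$ also begins in this way, so $t_x=a_x$. The same holds for $y$.

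The edge was wasted before its first ring, so $|t_x-t_y|\le W_{e,0}$. Thus one of its orientations is a tie, with $s_x,s_y\le t_n$.

Take rationals $z'>z$ and $h'>h$. If $(x,y)$ is armed, the infection paths of the first infected vertices of $C_x$ and $C_y$ avoid $e$. If moreover $z_n(s_y)\le z'$ and $h_n(s_y)\le h'$, it follows that $e$ is two-sided for the parameters $(z',h')$. By \eqref{tie} and Lemma \ref{l:orth}, the edges in Case 3 have density at most $2L^{-1/2}\Psi(\pi(z'),h')$. Now let $(z',h')\downarrow(z,h)$.

\medskip
Put $\xi=z+\tau-p_c$. Since $\pi'\le1$ on $[0,1/2]$, we have $p-p_c\le\xi$. Adding the three cases gives
$$\omega\le\bigl(\xi+15L\xi/\tau+2L^{-1/2}\bigr)\Psi.$$
Take $L=\lceil\xi^{-2/3}\rceil$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{t:main}}

Let $\Gamma>1$, so that $p_c>0$. If the transition is not discontinuous, Lemma \ref{l:exists} gives values $\tau\downarrow p_c$ and, for each of them, a resting point, with $z\to0$. Then $p=\pi(z)$ tends to $p_c$ from above. Also $h\to0$, because $z=\theta(p,h)\ge1-e^{-h}$. Inverting \eqref{pi},
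$$\theta(p,h)=z=\frac{p-\tau}{p(1-\tau)}<\zeta(p).$$
So $(p,h)$ is admissible in \eqref{Gamma}. Lemma \ref{l:rest} and Proposition \ref{p:waste} give
$$h\ge\bigl(p_c(1-p_c)-o(1)\bigr)\Psi(p,h).$$
Therefore $\Gamma\le1$, a contradiction. \qed

\section{Proof of Theorem \ref{t:type}}\label{s:type}

Let $g_i$ be the offspring generating function of an edge of type $i$, and let $g_o$ be that of the root. Let $m_i$ be the mean number of type $i$ edges leaving the root. Let $A$ be the mean matrix, with Perron root $\kappa=1/p_c$ and right Perron vector $\psi$.

Counting directed paths of lengths one and two from both ends, mass transport gives $m_i=m_{\bar\imath}$ and $m_iA_{ij}=m_jA_{\bar\jmath\bar\imath}$. It follows that $\ell_i=m_i\psi_{\bar\imath}$ is a left Perron vector.

Let $u_i$ be the probability that the head of a type $i$ edge is wet in the subtree beyond it. Then
$$u_i=1-e^{-h}g_i(\mathbf 1-pu),\qquad\theta=1-e^{-h}g_o(\mathbf 1-pu),\qquad\Psi=\tfrac12\sum_im_iu_iu_{\bar\imath}.$$
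The last formula holds because the two sides of an edge are independent given its type, and unimodularity allows us to reverse the edge. The first two formulas also hold for $h=0$, if wet is taken to mean lying in an infinite cluster.

Let $p\downarrow p_c$ and $h\to0$. Then $u\to0$, since the critical process dies out. The offspring laws have finite second moments, so
\begin{equation}\label{expand}
u=pAu-\mathcal Q(u)+h\mathbf 1+o(|u|^2+h),\qquad \mathcal Q(u)_i=\frac{p_c^2}2\sum_{j,k}\partial_j\partial_kg_i(\mathbf 1)u_ju_k.
\end{equation}
Put $c_1=\langle\ell,\mathbf 1\rangle=\sum_i m_i\psi_i$, $c_2=\langle\ell,\psi\rangle$ and $c_3=\langle\ell,\mathcal Q(\psi)\rangle$. We have $c_3>0$ because $\kappa>1$. Pairing \eqref{expand} with $\ell$ gives
$$c_1h+\kappa(p-p_c)\langle\ell,u\rangle=\langle\ell,\mathcal Q(u)\rangle+o(|u|^2+h).$$
Hence $h=O(|u|^2)$ and $p-p_c=O(|u|)$. By \eqref{expand}, $u-p_cAu=O(|u|^2)$. As $\kappa$ is a simple eigenvalue, $u=s\psi+o(s)$ for a scalar $s\to0$. Therefore
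\begin{equation}\label{state}
c_1h+\kappa c_2(p-p_c)s\sim c_3s^2,\qquad\theta\sim p_cc_1s,\qquad\Psi\sim c_2s^2/2.
\end{equation}

Taking $h=0$ gives $\theta'(p_c+)=c_1c_2/c_3$. For $h>0$ we can then rewrite \eqref{state} as
$$\frac{h}{p_c(1-p_c)\Psi(p,h)}=\frac2\sigma-\frac{2\zeta(p)}{\theta(p,h)}+o(1).$$
On the set in \eqref{Gamma} the right side is at most $2/\sigma-2+o(1)$. If $\sigma\ge1$ this shows that $\Gamma=\infty$. If $\sigma<1$ then $\theta(p)<\zeta(p)$ for $p$ near $p_c$. We can then choose $h$ so that $\zeta(p)/\theta(p,h)$ exceeds 1 by as little as we like. So $1/\Gamma=2/\sigma-2$. \qed

\medskip
In Example \ref{ex:SBM} the types are ordered pairs of blocks, and $\psi$ depends only on the block of the head. The offspring are Poisson, so $c_1=\kappa\E\psi$, $c_2=\kappa\E\psi^2$ and $c_3=\kappa\E\psi^3/2$. The resulting slope is the one found in \cite{BJR}.

\section{Proof of Theorem \ref{t:GW}}

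If $\mu_2=\infty$ then $p_c=0$ and $\Gamma=0$, which proves (i). Assume from now on that $\mu_2<\infty$. Write $F=F_\alpha$, $F_c=F_{\alpha_c}$ and $\delta=\alpha_c-\alpha>0$. Since $\tau=m/(m+\alpha)$, the quantity $\tau-p_c$ is of order $\delta$. In this section $c,c'$ and $C$ denote positive constants that depend only on the law of $D$.

\subsection{The function $F$}

\begin{lemma}\label{l:flat}
Some $\Delta_k$ is nonzero. On an interval $(0,b_1)$, both $F_c$ and $F_c'$ have the sign of the first nonzero $\Delta_k$.
\end{lemma}

\begin{proof}
We have $F_c(0)=F_c'(0+)=0$, so the second claim follows from the first by repeated integration. If some moment of $D$ is infinite, then some $\Delta_k$ is infinite.

Suppose that all moments are finite and all $\Delta_k$ vanish. We have
$$\frac{d}{db}\Bigl(e^{-\alpha_cb^2/2}g(1-b)\Bigr)=m\,(F_c(b)-1+b).$$
So the Taylor series of $g$ at 1 is that of the entire function
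$$e^{\alpha_c(1-w)^2/2}\,(1-m/2+mw^2/2).$$
Since $\E(1+x)^D=\sum_k\mu_kx^k/k!$ for $x>0$, the function $g$ is entire and equals this function. Then $g(-1)=e^{2\alpha_c}>1$, which is impossible.
\end{proof}

Differentiating \eqref{F} in $\alpha$ shows that, uniformly for small $\delta$,
\begin{equation}\label{Fdelta}
F(b)=F_c(b)+\delta b\,(1/m+O(b)).
\end{equation}
Recall that $r=\alpha/m$, and define
$$\Phi(b,h)=1-b-e^{-h}\bigl(\hat g(1-b)+rb\,g(1-b)\bigr).$$
Then $F(b)=\Phi(b,\alpha b^2/2)$. When $b$ and $h$ are small, $1/2\le\partial_h\Phi\le2$.

Given $z$ and $h>0$, concavity shows that the equation $b=\pi(z)(1-e^{-h}\hat g(1-b))$ has a unique solution $b=b(z,h)$ in $(0,1)$. On $\T_D$ we have
\begin{equation}\label{GW}
\theta(\pi(z),h)=1-e^{-h}g(1-b),\qquad\pi'(z)\Psi(\pi(z),h)=\alpha b^2/2.
\end{equation}

\medskip\noindent
\textbf{Barriers.} Suppose that $F(b_0)<0$. Put $h_0=\alpha b_0^2/2$ and $z_0=1-e^{-h_0}g(1-b_0)$. The inequality $F(b_0)<0$ says that $\pi(z_0)(1-e^{-h_0}\hat g(1-b_0))<b_0$. So $b(z_0,h_0)<b_0$, and by \eqref{GW} the point $(z_0,h_0)$ is a barrier.

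\medskip\noindent
\textbf{Resting points.} At a resting point with $z$ small, put $b=b(z,h)>0$. Lemma \ref{l:rest} and \eqref{GW} give $\Phi(b,h)=0$ and $0\le\alpha b^2/2-h\le2\omega$. They also show that $z\sim mb$ as $z\to0$. With Proposition \ref{p:waste} we obtain
\begin{equation}\label{key}
F(b)\le4\omega\le Cb^2(b+\delta)^{1/3}.
\end{equation}

\medskip
If the first nonzero $\Delta_k$ is negative, then for each small $b_0$ we have $F(b_0)<0$ once $\delta$ is small enough. By Lemma \ref{l:barrier} the transition is continuous.

If $\Delta>0$, then $F(b)\ge\Delta b^2/4$ for small $b$ and $\delta$. So \eqref{key} rules out resting points with small $z$. By Lemma \ref{l:exists} the transition is discontinuous.

If $-\infty<\Delta<0$, then $F(b)=\delta b/m-|\Delta|b^2/2+o(\delta b+b^2)$. Let $b_*=2\delta/(m|\Delta|)$. For small $\delta$, the choice $b_0=(1+\ep)b_*$ gives a barrier with $z_0\sim mb_0$. On the other side, \eqref{key} rules out resting points with $b\le(1-\ep)b_*$. Lemmas \ref{l:barrier} and \ref{l:exists} now give (iii).

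\subsection{More refined bounds}\label{s:refined}

It remains to treat the case in which $\Delta=0$ and the first nonzero $\Delta_k$ is positive. By Lemma \ref{l:flat} and \eqref{Fdelta}, for small $\delta$ and small $0\le x\le b$,
\begin{equation}\label{Fb}
\frac{\delta x}{2m}\le F(x)\le C(\delta x+x^2),\qquad F(x)\le CF(b).
\end{equation}
Now \eqref{key} rules out resting points with $b=O(\delta)$, but not those with much larger $b$. The next lemma closes this gap by following the epidemic in time.

\begin{lemma}\label{l:refined}
There are $\ep_0>0$ and $C_*<\infty$ such that the following holds for small $\delta$. If some typical sequence has $z_n(\infty)\le\ep_0$ and $\inf_nh_n(\infty)>0$, then there is a resting point with $z\le\ep_0$ and $b\le C_*\delta$.
\end{lemma}

\begin{proof}
\textbf{Step 1. A limit in time.} Take $0<\eta<\min\{\delta^3,\inf_nh_n(\infty)\}$. Shift time so that $h_n$ first reaches $\eta$ at time 0, and set $z_n=h_n=\omega_n=0$ before the epidemic starts. By Helly's theorem, along a subsequence these functions converge at continuity points to nondecreasing right-continuous functions $z(t),h(t),\omega(t)$ on $\mathbb R$.

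We have $h(t)\le\eta$ for $t<0$, and $h(\infty)\ge\eta$. Taking $t_n=2M_n$ with $M_n\to\infty$ slowly shows that $(z(\infty),h(\infty),\omega(\infty))$ is a resting point. Write $\omega=\omega(\infty)$ and $b=b(z(\infty),h(\infty))$. Note that $b\le C\ep_0$. We will show that $b\le C_*\delta$.

\medskip\noindent
\textbf{Step 2. Early and late infection times.} Define $t(V)$, $t(Q)$ and $\phi_e$ as in \eqref{phi}, but from the limiting functions, with values in $[-\infty,\infty]$. Take a marked Galton--Watson tree with offspring generating function $\hat g$. Run the recursion \eqref{fpp} from depth $R$ up to the root, taking the minimum over children only. Let $T_R^+$ be the value at the root when the values at depth $R$ are $-\infty$, and $T_R^-$ the value when they are $+\infty$. As $R\to\infty$, $T_R^+\uparrow T^+$ and $T_R^-\downarrow T^-$, with $T^+\le T^-$.

Put $u_R^\pm(t)=\P(T_R^\pm\le t)$ and $b_R^\pm(t)=\P(\phi_e(T_R^\pm)\le t)$, where $e$ has independent marks. Then
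$$u_{R+1}^\pm=1-e^{-h}\hat g(1-b_R^\pm).$$
To find $b_R^\pm$, consider an edge with one endpoint infected at time $T_R^\pm$ and the other held susceptible. Let $y(t)$ be the probability that it is active at time $t$, so that $(b_R^\pm)'=\tau y$. Each ring is $r$ times as likely to be a rewiring as a transmission. So the expected number of rewirings by time $t$ is $rb_R^\pm(t)$. The label attached at a rewiring is still uninfected at time $t$ with probability $1-z(t)$, and in that case the edge is still waiting for it. Hence
$$u_R^\pm=b_R^\pm+y+r(1-z)b_R^\pm.$$
Letting $R\to\infty$, we get nondecreasing Lipschitz functions $b^-\le b^+$ with
\begin{equation}\label{ode}
u^\pm=1-e^{-h}\hat g(1-b^\pm),\qquad y^\pm:=u^\pm-\frac{b^\pm}{\pi(z)}\ge0,\qquad(b^\pm)'=\tau y^\pm\ \text{ a.e.}
\end{equation}
Moreover $\P(T^+\le t)=u^+(t)$ and $\P(T^-\le t)\ge u^-(t)$. As $t\to\infty$, $y^+(t)$ converges, and the limit must be 0. Hence $b^+(t)\uparrow b$.

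Run the same depth $R$ recursions in $G_n$, using $z_n$ and $h_n$, around a vertex $x$ whose neighborhood is a tree. By \eqref{fpp} the late value is at least $t_x$. Following the infection path of $x$ shows that the early value is at most $t_x$. Both statements remain true if we first delete an edge at $x$ through which $x$ was not infected.

The inverses of $z_n$ and $h_n$ converge at all but countably many points, and the recursions are continuous in their inputs. So for a uniformly chosen vertex or edge, these early and late values converge in distribution, jointly with the marks, to those on the tree.

Apply this to the vertices, and to the endpoints of the edges counted by $J_n(t)$. Using Lemma \ref{l:h} and letting $R\to\infty$, we obtain
\begin{equation}\label{sand}
1-e^{-h}g(1-b^-)\le z\le1-e^{-h}g(1-b^+),\qquad h\le\frac m2\pi'(z)(u^+)^2=\frac\alpha2\bigl(\pi(z)u^+\bigr)^2.
\end{equation}
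This holds at continuity points, and hence at all $t$ by right-continuity.

\medskip\noindent
\textbf{Step 3. The epidemic is slow.} The upper bound on $z$ in \eqref{sand} gives $y^+\le\Phi(b^+,h)$. Since $\pi(z)u^+=b^++\pi(z)y^+$, the bound on $h$ gives $h\le\alpha(b^+)^2/2+\alpha u^+y^+$. As $u^+\le Cb$ is small,
$$\Phi(b^+,h)\le F(b^+)+2\alpha u^+y^+\le F(b^+)+\tfrac12\Phi(b^+,h).$$
Therefore
\begin{equation}\label{slow}
0\le y^+\le\Phi(b^+,h)\le2F(b^+),\qquad\bigl|h-\alpha(b^+)^2/2\bigr|\le2F(b^+).
\end{equation}
The second bound follows from the first because $\partial_h\Phi\ge1/2$.

\medskip\noindent
\textbf{Step 4. The boundary condition is forgotten.} Since $\Delta=0$, we have $\mu_3/m=3\alpha_c$. So as $x,\delta\to0$,
$$\Phi(x,0)=\delta x/m-(\alpha_c/2+o(1))x^2.$$
Hence there is a $C_0$ such that $\Phi(x,0)\le-cx^2$ for small $x\ge C_0\delta$. For $t<0$, \eqref{slow} gives $0\le\Phi(b^+,0)+2\delta^3$. So $b^+(t)<C_0\delta$ for $t<0$.

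Let $N>C_0$ be a large constant, to be chosen later. If $b\le N\delta$ we are done. Otherwise there are times $t_1<t_2$ with $b^+(t_1)=C_0\delta$ and $b^+(t_2)=N\delta$.

Put $\beta=b^+-b^-$. The function $1-\hat g(1-x)$ is concave and vanishes at 0, so
$$u^+-u^-\le e^{-h}\beta\,\frac{1-\hat g(1-b^+)}{b^+}.$$
By \eqref{sand}, $1/\pi(z)\ge e^{-h}(1+rg(1-b^+))$. So \eqref{ode} gives, for $t\ge t_1$,
$$\beta'\le\tau e^{-h}\beta\,\Phi(b^+,0)/b^+\le-cb^+\beta.$$
In the same range, \eqref{slow} and \eqref{Fb} give $(b^+)'\le C(b^+)^2$. Thus $\beta\cdot(b^+)^{c'}$ is nonincreasing on $[t_1,\infty)$ for some $c'>0$. Since $\beta(t_1)\le C_0\delta$,
\begin{equation}\label{beta}
\beta(t)\le\ep_N\delta\quad\text{for }t\ge t_2,\qquad\text{where }\ep_N=C_0(C_0/N)^{c'}.
\end{equation}

\medskip\noindent
\textbf{Step 5. Counting wasted edges.} The \emph{terminals} of an edge $e$ are its two endpoints and its $K_e$ labels. A wasted edge has two terminals whose infection times differ by at most $W_e$. Indeed, either its two ends were infected simultaneously, or it was wasted during an uninterrupted active period. Such a period begins with the infection of one terminal, ends with the infection of another, and lasts at most $W_e$.

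On the limiting tree, give each endpoint of $e$ the times $T^\pm$ of its own side of $e$. Give each label $V$ the times $T^+=T^-=t(V)$. Given $K_e$ and $W_e$, these pairs are independent for different terminals.

A wasted edge infects nobody, so the comparison in Step 2 applies to its endpoints with $e$ deleted. If $e$ is wasted by a fixed time $s$, it therefore has terminals $i\ne j$ whose depth $R$ times satisfy $T_i^+\le T_j^+\le\min\{T_i^-+W_e,\,s\}$. This is a closed condition. Let $n\to\infty$, then $R\to\infty$, and then $s\to\infty$. We get
\begin{equation}\label{pairs}
\omega\le\frac m2\,\P\bigl(T_i^+\le T_j^+\le T_i^-+W_e\text{ and }T_j^+<\infty,\text{ for some terminals }i\ne j\bigr).
\end{equation}

Let $H^\pm=u^\pm$ for an endpoint and $H^\pm=z$ for a label. By \eqref{ode} and \eqref{sand}, for $t\ge t'$,
$$H^+(t)\le h(t)+Cb^+(t),\qquad H^+(t)-H^-(t')\le h(t)-h(t')+C\bigl(b^+(t)-b^-(t')\bigr).$$
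By \eqref{slow} and \eqref{Fb}, $(b^+)'\le CF(b)$ and $H^+\le Cb^+$. Using \eqref{beta} and the second part of \eqref{slow} as well,
$$H^+(t)-H^-(t')\le C\bigl((1+t-t')F(b)+\ep_N\delta\bigr)\qquad\text{for }t\ge t'\ge t_2.$$

Fix $i\ne j$ and condition on $K_e$ and $W_e$. Split the event in \eqref{pairs} according to whether $T_j^+\le t_2+W_e$. If so, both early times are at most $t_2+W_e$. This has probability at most
$$C\bigl(N\delta+W_eF(b)\bigr)^2.$$
If not, condition on $T_j^+=t$. The event then has probability at most $H_i^+(t)-H_i^-(t')$ for every $t'\in[t_2,t-W_e)$. Since $\P(T_j^+<\infty)\le Cb$, this part contributes at most
$$Cb\bigl((1+W_e)F(b)+\ep_N\delta\bigr).$$

Now sum over the pairs $i\ne j$. The quantity $\E[(K_e+2)^2(1+W_e)^2]$ is bounded for $\tau$ near $p_c$, and $F(b)\le Cb$. With the first inequality in \eqref{key} we conclude that
$$F(b)\le4\omega\le C_1\bigl(N^2\delta^2+bF(b)+\ep_N\delta b\bigr),$$
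where $C_1$ depends only on the law of $D$. Choose $\ep_0$ so that $C_1b\le1/2$, and $N$ so that $C_1\ep_N\le1/(8m)$. Since $F(b)\ge\delta b/(2m)$, it follows that $\delta b/(8m)\le C_1N^2\delta^2$. So $b\le C_*\delta$ with $C_*=\max\{N,8mC_1N^2\}$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{t:GW}}

Take $\ep_0$ from Lemma \ref{l:refined}. Suppose that $\delta$ is small and that $\P(I_\infty\le\ep_0n\mid O_n)$ does not tend to 0. By Lemmas \ref{l:exists} and \ref{l:refined} there is a resting point with $0<b\le C_*\delta$. Then \eqref{Fb} and \eqref{key} give
$$\frac{\delta b}{2m}\le F(b)\le Cb\,\delta^{4/3}.$$
This is false for small $\delta$, so the transition is discontinuous. \qed

\begin{thebibliography}{99}
\bibitem{AB} M. Aizenman and D. J. Barsky. Sharpness of the phase transition in percolation models. \emph{Comm. Math. Phys.} 108 (1987), 489--526.
\bibitem{AL} D. Aldous and R. Lyons. Processes on unimodular random networks. \emph{Electron. J. Probab.} 12 (2007), 1454--1508.
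\bibitem{ABS} Y. Alimohammadi, C. Borgs and A. Saberi. Locality of random digraphs on expanders. arXiv:2103.09952.
\bibitem{BB} F. Ball and T. Britton. Epidemics on networks with preventive rewiring. \emph{Random Structures Algorithms} 61 (2022), 250--297.
\bibitem{BJR} B. Bollob\'as, S. Janson and O. Riordan. The phase transition in inhomogeneous random graphs. \emph{Random Structures Algorithms} 31 (2007), 3--122.
\bibitem{CHMY} W. Chen, H. Hou, R. Ma and D. Yao. Susceptible-infected epidemics on evolving graphs at critical infection rate. arXiv:2603.03009.
\bibitem{CHY} W. Chen, Y. Hou and D. Yao. SIR epidemics on evolving Erd\H{o}s--R\'enyi graphs. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 22 (2025), 245--282.
\bibitem{DY} R. Durrett and D. Yao. Susceptible--infected epidemics on evolving graphs. \emph{Electron. J. Probab.} 27 (2022), paper 110.
\bibitem{H1} R. van der Hofstad. The giant in random graphs is almost local. arXiv:2103.11733.
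\bibitem{H2} R. van der Hofstad. \emph{Random Graphs and Complex Networks}, Volume 2. Cambridge University Press, 2024.
\bibitem{J} Y. Jiang, R. Kassem, G. York, M. Junge and R. Durrett. SIR epidemics on evolving graphs. arXiv:1901.06568.
\bibitem{KN} B. Karrer and M. E. J. Newman. Message passing approach for general epidemic models. \emph{Phys. Rev. E} 82 (2010), 016101.
\bibitem{LP} R. Lyons and Y. Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.
\bibitem{S} T. Sellke. On the asymptotic distribution of the size of a stochastic epidemic. \emph{J. Appl. Probab.} 20 (1983), 390--394.
\end{thebibliography}

\end{document}
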